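\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{theorem}{section}
\numberwithin{definition}{section}
\newtheorem{problem}{Open Problem}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Noncoherent Matrix Channels for Multiple Access:\\
the Capacity Region to Within a Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
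In 2002, Zheng and Tse found the degrees of freedom of the multiple-antenna
Rayleigh block-fading channel when neither end knows the fading. When there are
several independent transmitters, the degrees-of-freedom region has been known
only in special cases, such as two users with one antenna each.

We determine the capacity region of this multiple-access channel for any number
of users, any numbers of antennas, any coherence time and any powers, up to an
additive gap that does not depend on the powers. The degrees-of-freedom region
follows. Orthogonal pilots achieve all of it when the powers are equal, but not
in general. The proof adapts an idea that Blackburn and Claridge used for finite
field matrix channels, where capacity is reduced to an optimisation over ranks.
Here the rank is replaced by the list of ranks that a matrix has at the various
power levels, and the capacity region is expressed through at most $T$ levels,
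where $T$ is the coherence time.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a wireless uplink, several users transmit to one receiver through a matrix of
gains that changes from time to time. If the receiver is told this matrix, the
capacity region is classical. If not, it has to learn the gains and the messages
from the same signal. The usual remedy is to give each active antenna a time slot
of its own for a pilot symbol. To ask whether one can do better is to ask for the
capacity region of the following channel, studied for one user by Marzetta and
Hochwald~\cite{MH} and for several by Shamai and Marzetta~\cite{SM}.

We write $[K]=\{1,\dots,K\}$, we write $\|X\|$ for the Frobenius norm, and all
logarithms are natural. A \emph{standard Gaussian matrix} has independent
circularly symmetric complex Gaussian entries of variance $1$.

\begin{definition}\label{def:channel}
The \emph{noncoherent multiple-access channel} has $K$ users, $N$ receive
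antennas and coherence time $T$. User $k$ has $M_k$ antennas and power $P_k>0$.
In each block of $T$ time slots user $k$ sends $X_k\in\bC^{M_k\times T}$, and the
receiver sees the $N\times T$ matrix
\[
Y=H_1X_1+\dots+H_KX_K+Z.
\]
The matrices $H_k\in\bC^{N\times M_k}$ and $Z$ are independent standard Gaussian
matrices. They are drawn afresh in every block and are revealed to nobody. The
average of $\|X_k\|^2$ over a codeword is at most $TP_k$. We write $\cC$ for the
capacity region, in nats per time slot.
\end{definition}

When all users have power $P$, the limit of $\cC/\log P$ as $P\to\infty$ is the
\emph{degrees-of-freedom region}. When $P_k=P^{\alpha_k}$ the limit is the
\emph{generalised} degrees-of-freedom region.

For one user with $M$ antennas, Zheng and Tse~\cite{ZT} proved that the number of
degrees of freedom is $m^*(1-m^*/T)$, where
$m^*=\min\{M,N,\lfloor T/2\rfloor\}$. They, and later Yang, Durisi and
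Riegler~\cite{YDR}, also found the constant term of the capacity for a large
range of parameters. Much less is known for several users. The papers~\cite{SM}
and~\cite{Dev} concern the sum rate. Fadel and Nosratinia~\cite{FN} compare a
pilot-based inner bound with an outer bound in which users cooperate; these
bounds can meet on the sum of the degrees of freedom, but in general they do not
determine the region. The closest earlier result is due to Ngo, Yang and
Guillaud~\cite{NYG}, who found the degrees-of-freedom region for two users with
one antenna each. To our knowledge the region has remained open both for more
users and for more antennas per user.

We solve this problem, and the finer problem of approximating $\cC$ itself with a
bounded error. To describe the answer, put $L_k=\max\{0,\log P_k\}$. For
$R\in\bR^K$ and $S\subseteq[K]$ put $R(S)=\sum_{k\in S}R_k$. For a non-negative
function $f$ on the subsets of $[K]$, define
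\[
\cP(f)=\{R\in\bR_{\ge0}^K : T\,R(S)\le f(S)\text{ for all }S\subseteq[K]\}.
\]

\begin{definition}\label{def:schedule}
A \emph{schedule} $\sigma$ consists of an integer $J$ with $0\le J\le T$, a map
$\kappa:[J]\to[K]$ that takes each value $k$ at most $M_k$ times, and real
numbers $t_1\ge\dots\ge t_J>0$ with $t_j\le L_{\kappa(j)}$. We say that
\emph{stream} $j$ has \emph{owner} $\kappa(j)$ and \emph{level} $t_j$. We set
$t_c=0$ for $J<c\le T$. The \emph{value} of stream $j$ is
\begin{equation}\label{eq:rho}
\rho_j=\sum_{c=j+1}^{T}(t_j-t_c)+\log(1+w_j),
\qquad\text{where } w_j=\min\{t_j,\,L_{\kappa(j)}-t_j\}.
\end{equation}
Let $f_\sigma(S)$ be the largest total value of at most $N$ streams whose owners
lie in $S$. Let $\cR$ be the closed convex hull of the union of the sets
$\cP(f_\sigma)$ over all schedules.
\end{definition}

Write $(R-\gamma)^+$ for the vector with entries $\max\{R_k-\gamma,0\}$. Two
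regions are \emph{within $\gamma$ of each other} if $(R-\gamma)^+$ lies in one
whenever $R$ lies in the other. Our main result (Theorem~\ref{thm:main}) is that
$\cC$ and $\cR$ are within a constant of each other. The constant depends only on
$K$, $N$ and $T$, and there is no restriction on the parameters of the channel.
We do not optimise the constant, and we do not find $\cC$ exactly.

Corollary~\ref{cor:dof} deduces that the degrees-of-freedom region is generated
by the points
\begin{equation}\label{eq:corner}
d(a)=\Bigl(1-\frac{a_1+\dots+a_K}{T}\Bigr)(a_1,\dots,a_K),
\end{equation}
where the $a_k$ are integers with $0\le a_k\le M_k$ and
$\sum_k a_k\le\min\{N,\lfloor T/2\rfloor\}$. The point $d(a)$ is what orthogonal
pilots achieve when user $k$ uses $a_k$ antennas. For example, when $K=2$,
$M_1=M_2=2$, $N=4$ and $T=8$, the non-zero corners of the region are as follows.
\[
\begin{array}{c|ccccc}
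a&(2,0)&(2,1)&(2,2)&(1,2)&(0,2)\\\hline
8\,d(a)&(12,0)&(10,5)&(8,8)&(5,10)&(0,12)
\end{array}
\]
The single-user and cooperative bounds here are $8d_k\le12$ and
$8(d_1+d_2)\le16$, which do not exclude $8d=(12,4)$.

Corollary~\ref{cor:gdof} gives the generalised degrees-of-freedom region, and
here orthogonal pilots fall short. Take two single-antenna users with
$\alpha_1>\alpha_2>0$, and let $N\ge2$ and $T\ge3$. The corollary shows that
$Td=((T-1)\alpha_1-\alpha_2,\,(T-2)\alpha_2)$ is achievable, whereas two
orthogonal pilot slots leave the first user only $(T-2)\alpha_1$.
Corollary~\ref{cor:sum} gives the sum capacity for equal powers, and shows that
the logarithmic term in~\eqref{eq:rho} cannot be dropped.

Our method comes from network coding. Blackburn and Claridge~\cite{BC}, extending
work of Nobrega, Silva and Uchoa-Filho~\cite{NSU}, compute the capacity of a
class of finite field matrix channels in two steps. The entropy of the output
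given the input depends only on the distribution of the input rank. The entropy
of the output is at most that of a distribution which is \emph{uniform given
rank}: it is at most the entropy of the rank plus the expected logarithm of the
number of matrices of that rank. So the capacity is an optimisation over ranks.

To see how this bears on multiple access, suppose that the rows of $Y$ are $N$
uniform vectors from an $r$-dimensional subspace of $\bF_q^T$, and that the
receiver already knows an $r_0$-dimensional part of this subspace. Classifying
outputs by their rank modulo the known part bounds the new information by
\begin{equation}\label{eq:model}
\min\{N,r-r_0\}\,(T-r)\,\log q+O(1).
\end{equation}
(Compare the two-source capacity region of Siavoshani \emph{et al.}~\cite{SMFD}.)
Over $\bC$ the rank is not enough, since signals can be weak or nearly aligned to
any degree. We therefore record a rank at every power level, and prove
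that~\eqref{eq:model} holds level by level (Lemma~\ref{lem:cut}). The logarithmic
term in~\eqref{eq:rho} plays the part of the entropy of the rank in~\cite{BC}. A
second step (Lemma~\ref{lem:assign}) shares out the levels among the users in a
way that independent transmitters can reproduce.

Several other ingredients have precedents. Marzetta and Hochwald~\cite{MH}
reduced the single-user problem to the singular values of the input. Bounding an
output entropy by means of a reference density is the duality method of Lapidoth
and Moser~\cite{LM}, which is also used in~\cite{YDR,NYG}. Treating power levels
as layers of a finite field channel is in the spirit of Avestimehr, Diggavi and
Tse~\cite{ADT}, and our list of ranks corresponds to the shape of a module over a
chain ring, as used by Feng \emph{et al.}~\cite{FNKS}.

Section~\ref{sec:prelim} collects facts about rate regions and entropy.
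Section~\ref{sec:profiles} defines rank profiles and states two matrix lemmas.
Section~\ref{sec:inout} bounds mutual information in terms of rank profiles.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and its corollaries
in Section~\ref{sec:dof}. The matrix lemmas are proved in
Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} lists some open
problems.

\section{Preliminaries on rate regions and entropy}\label{sec:prelim}

From now on, the constants implied by $O(\cdot)$ depend only on $K$, $N$ and $T$.
We write $X$ for the matrix obtained by stacking $X_1,\dots,X_K$, and $X_S$ for
$(X_k)_{k\in S}$. A joint distribution of the inputs is \emph{admissible} if
$\Ex\|X_k\|^2\le TP_k$ for all $k$. For such a distribution put
\[
I_S=I(X_S;Y\mid X_{S^c}).
\]

The channel is memoryless from block to block. So the following lemma is the
standard coding theorem for a multiple-access channel with input costs;
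see~\cite[Chapter~4]{EK}. Part (ii) comes from Fano's inequality, on taking the
inputs in a randomly chosen block.

\begin{lemma}\label{lem:mac}
The region $\cC$ is closed and convex, and is closed under decreasing coordinates
within $\bR^K_{\ge0}$. Moreover:
\begin{itemize}
\item[(i)] If the inputs are admissible and independent, then every
$R\in\bR_{\ge0}^K$ with $T\,R(S)\le I_S$ for all $S$ lies in $\cC$.
\item[(ii)] If $R\in\cC$, then there is an admissible distribution with
$T\,R(S)\le I_S+1$ for all $S$.
\end{itemize}
\end{lemma}

A \emph{polymatroid} is a non-decreasing submodular function $f$ with
$f(\emptyset)=0$. By a theorem of Edmonds~\cite{Ed}, for each ordering of the
users there is then a point $R\in\cP(f)$ with $T\,R(S)=f(S)$ for every initial
segment $S$ of the ordering. We call it the \emph{greedy point}. Each $f_\sigma$
is a polymatroid, because
\[
f_\sigma(S)=\int_0^\infty\min\bigl\{N,\;|\{j:\kappa(j)\in S,\ \rho_j>x\}|\bigr\}\,dx .
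\]

\begin{lemma}\label{lem:regions}
Let $\gamma\ge0$ and $R\in\bR_{\ge0}^K$.
\begin{itemize}
\item[(i)] If $f$ and $g$ are non-negative, $f\le g+T\gamma$ and $R\in\cP(f)$,
then $(R-\gamma)^+\in\cP(g)$.
\item[(ii)] Let $\cD\subseteq\bR_{\ge0}^K$ be compact, convex and closed under
decreasing coordinates. Suppose that for each ordering of the users there is a
point $R'\in\cD$ with $R(S)\le R'(S)+\gamma$ for all initial segments $S$. Then
$(R-\gamma)^+\in\cD$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), the sum of the entries of $(R-\gamma)^+$ over $S$ is either zero or at
most $R(S)-\gamma$.

For (ii), let $\mu\in\bR_{\ge0}^K$ and order the users by decreasing $\mu_k$.
Summation by parts gives
$\mu\cdot R\le\mu\cdot R'+\gamma\max_k\mu_k\le\mu\cdot R'+\gamma\sum_k\mu_k$. So
no hyperplane separates $R-(\gamma,\dots,\gamma)$ from the closed convex set
$\cD-\bR_{\ge0}^K$. Hence this vector is dominated by a point of $\cD$, and that
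point also dominates $(R-\gamma)^+$.
\end{proof}

The map $R\mapsto(R-\gamma)^+$ is continuous, and convex in each coordinate. So
when we apply (i) to a family of polytopes, the conclusion extends to their
closed convex hull.

\begin{lemma}\label{lem:entropy}
\begin{itemize}
\item[(i)] If $t$ is a random variable in $[0,L]$ with mean $\bar t$, then
$H(\lceil t\rceil)\le\log(1+\min\{\bar t,L-\bar t\})+2$.
\item[(ii)] Let $z$ be a complex random variable and let $V$ be any random
variable. Let $\ell$ and $b$ be integrable real random variables such that
$\log|z|^2\le\ell$ and $b$ is a function of $V$. For $0<\epsilon\le1$,
\[
h(z\mid V)\le\Ex\bigl[\ell+\epsilon|\ell-b|\bigr]+\log(2\pi/\epsilon).
\]
\end{itemize}
\end{lemma}
\begin{proof}
A non-negative integer random variable with mean $x$ has at most the entropy of a
geometric one, which is at most $1+\log(1+x)$. Apply this to $\lceil t\rceil$ and
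to $\lceil L\rceil-\lceil t\rceil$ to obtain (i).

For (ii), the function
$p(z)=\epsilon\,(2\pi|z|^2)^{-1}\exp(-\epsilon\,|\log|z|^2-b|)$ is a probability
density on $\bC$ for each value of $V$. So $h(z\mid V)\le-\Ex\log p(z)$. The
result follows because $x+\epsilon|x-b|$ is a non-decreasing function of $x$.
\end{proof}

\section{Rank profiles of matrices}\label{sec:profiles}

For a $T\times T$ Hermitian matrix $A$, let
$\lambda_1(A)\ge\dots\ge\lambda_T(A)$ be its eigenvalues. We write $A\preceq A'$
when $A'-A$ is positive semidefinite.

\begin{definition}
Let $A\succeq I$. The \emph{rank profile} of $A$ is the function
\[
r_A(s)=|\{j:\log\lambda_j(A)>s\}|\qquad(s\ge0).
\]
\end{definition}

Integrals with respect to $s$ are over $[0,\infty)$ unless limits are shown. For
$0\le i\le T$ we have
\begin{equation}\label{eq:layer}
\int\min\{i,r_A(s)\}\,ds=\sum_{j\le i}\log\lambda_j(A),
\end{equation}
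and in particular $\int r_A\,ds=\log\det A$. We use Weyl's inequalities in the
following form~\cite[\S4.3]{HJ}. If $A'=A+E+E'$, where $E$ and $E'$ are positive
semidefinite and $E$ has rank at most $c$, then
\begin{equation}\label{eq:weyl}
\lambda_j(A)\le\lambda_j(A')\quad\text{and}\quad
\lambda_{j+c}(A')\le\lambda_j(A)+\lambda_1(E')
\end{equation}
whenever the indices are at most $T$.

For a schedule and a set $S$ of users, define
\[
m_S(s)=|\{j:\kappa(j)\in S,\ t_j>s\}|\quad\text{and}\quad m(s)=m_{[K]}(s).
\]
Since $T-m(s)$ counts the indices $c\in[T]$ with $t_c\le s$,
\begin{equation}\label{eq:value}
\int_0^{t_j}(T-m(s))\,ds=\sum_{c=j+1}^T(t_j-t_c).
\end{equation}

The proofs of the next two lemmas are postponed to Section~\ref{sec:proofs}. The
first confines a vector to a box once we know its effect on a rank profile. It
replaces the counting of matrices of a given rank.

\begin{lemma}\label{lem:box}
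Let $A\succeq I$, and let $e_1,\dots,e_T$ be orthonormal column vectors with
$Ae_i=\lambda_i(A)e_i$. Let $y$ be a row vector and put $A'=A+y^*y$. Then for
$i\in[T]$,
\[
\log|ye_i|^2\le\int\bigl(\min\{i,r_{A'}(s)\}-\min\{i-1,r_A(s)\}\bigr)\,ds.
\]
\end{lemma}

The second lemma turns arbitrary inputs into a schedule.

\begin{lemma}\label{lem:assign}
Let $X_1,\dots,X_K$ be any input matrices. Put
\[
\Sigma=I+\sum_{i=1}^KX_i^*X_i,\qquad B_k=I+\sum_{i>k}X_i^*X_i,\qquad
\xi=\log\Bigl(1+\sum_{i=1}^Ke^{-L_i}\|X_i\|^2\Bigr).
\]
There is a schedule, depending measurably on $X$, such that for all $s\ge0$ and
all $k\in[K]$,
\[
m(s)=r_\Sigma(s+\xi)\quad\text{and}\quad m_{[k]}(s)\ge m(s)-r_{B_k}(s).
\]
\end{lemma}

\section{Input and output rank profiles}\label{sec:inout}

Given $X$, the rows $y_1,\dots,y_N$ of $Y$ are independent Gaussian vectors with
covariance $\Sigma=I+X^*X$. Hence $W=Y\Sigma^{-1/2}$ is a standard Gaussian
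matrix, and
\begin{equation}\label{eq:hYX}
h(Y\mid X)=NT\log(\pi e)+N\,\Ex\log\det\Sigma .
\end{equation}
By~\eqref{eq:layer}, this depends only on the distribution of the rank profile of
$\Sigma$. We now bound the output entropy in the same terms. The result is the
analogue of~\eqref{eq:model}.

\begin{lemma}\label{lem:cut}
Take any admissible distribution and any $S\subseteq[K]$. Let $r=r_\Sigma$, let
$r_0$ be the rank profile of $A_0=I+\sum_{k\notin S}X_k^*X_k$, and put
$u=\min\{N,r-r_0\}$. Let $V$ be a function of $X$ that determines $X_{S^c}$. Let
$\hat u:[0,\infty)\to\{0,\dots,N\}$ be a step function that is determined by $V$
and satisfies $\Ex\int\hat u\,ds<\infty$. Then
\[
I(X;Y\mid V)\le\Ex\int\hat u(s)\,(T-r(s))\,ds+O(1+\Ex\beta),
\]
where $\beta$ is the Lebesgue measure of $\{s:u(s)>\hat u(s)\}$.
\end{lemma}

\begin{proof}
We reveal the rows of $Y$ one at a time. For $n\in[N]$ put
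$A_n=A_{n-1}+y_n^*y_n$, and let $r_n$ be the rank profile of $A_n$.
By~\eqref{eq:weyl},
\begin{equation}\label{eq:steps}
r_{n-1}\le r_n\le r_{n-1}+1.
\end{equation}
For $0\le n\le N$ define
\[
\hat r_n=\min\bigl\{T,\;r_0+\min\{n,\hat u\}\bigr\}.
\]
This is a prediction of $r_n$ that is determined by $V$. Note that
$\hat r_0=r_0$.

The matrix $A_{n-1}$ is determined by $V,y_1,\dots,y_{n-1}$. Choose its
eigenvectors measurably, and let $z_{n,1},\dots,z_{n,T}$ be the coordinates of
$y_n$ as in Lemma~\ref{lem:box}. The change of coordinates is unitary, so
\[
h(Y\mid V)\le\sum_{n=1}^N\sum_{i=1}^Th(z_{n,i}\mid V,y_1,\dots,y_{n-1}).
\]
Define
\begin{align*}
\ell_{n,i}&=\int\bigl(\min\{i,r_n\}-\min\{i-1,r_{n-1}\}\bigr)\,ds,\\
b_{n,i}&=\int\bigl(\min\{i,\hat r_n\}-\min\{i-1,\hat r_{n-1}\}\bigr)\,ds.
\end{align*}
These are integrable, since $\Ex\log\det A_N<\infty$. We have
$\log|z_{n,i}|^2\le\ell_{n,i}$ by Lemma~\ref{lem:box}. So
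Lemma~\ref{lem:entropy}(ii), with $\epsilon=1/(2NT)$, gives
\begin{equation}\label{eq:hYV}
h(Y\mid V)\le\Ex\sum_{n,i}\ell_{n,i}
+\frac1N\,\Ex\sum_{n=1}^N\int|r_n-\hat r_n|\,ds+O(1).
\end{equation}

For an integer $x$ with $0\le x\le T$, let
\[
\psi(x)=\sum_{i=0}^{T-1}\min\{i,x\}=\sum_{j=1}^x(T-j).
\]
Then $\psi$ is non-decreasing, and $\sum_{i=1}^T\min\{i,x\}=\psi(x)+x$. Thus
$\sum_i\ell_{n,i}=\int(r_n+\psi(r_n)-\psi(r_{n-1}))\,ds$. We sum over $n$ and
subtract~\eqref{eq:hYX} from~\eqref{eq:hYV}. As $V$ is a function of $X$, we
obtain
\begin{equation}\label{eq:F}
I(X;Y\mid V)\le\Ex\int F(s)\,ds+O(1),
\end{equation}
where
\[
F=\sum_{n=1}^N(r_n-r)+\psi(r_N)-\psi(r_0)+\frac1N\sum_{n=1}^N|r_n-\hat r_n|.
\]

Call a level $s$ \emph{good} if $r_N(s)\le r(s)$ and $u(s)\le\hat u(s)$. We claim
that $F\le\hat u\,(T-r)$ at every good level. Put
\[
c_n=\min\{r_0+n,r\}=r_0+\min\{n,u\}\qquad(1\le n\le N).
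\]
At a good level, \eqref{eq:steps} gives $r_n\le c_n\le\hat r_n$. Replacing $r_n$
by $c_n$ for all $n\in[N]$ does not decrease $F$: the first sum gains
$\sum_n(c_n-r_n)$, the last term loses a fraction $1/N$ of this, and $\psi$ is
non-decreasing. Now
\begin{align*}
&\sum_{n=1}^N(c_n-r)+\psi(c_N)-\psi(r_0)\\
&\qquad=\sum_{n=1}^u\bigl((r_0+n-r)+(T-r_0-n)\bigr)+(N-u)(r_0+u-r)\\
&\qquad=u\,(T-r),
\end{align*}
because either $u=N$ or $u=r-r_0$. Also $\hat r_n-c_n\le\hat u-u$, and
$\hat r_n=c_n$ when $r=T$. So in all cases
$\hat r_n-c_n\le(\hat u-u)(T-r)$. This proves the claim.

At any other level we have $F=O(1)$ and $\hat u\,(T-r)\ge0$. It remains to bound
the measure of the set of these levels. Since $A_0\preceq\Sigma$,
\[
A_N=A_0+\Sigma^{1/2}W^*W\Sigma^{1/2}\preceq(1+\|W\|^2)\,\Sigma.
\]
If $r_N(s)>r(s)$, then $\log\lambda_j(\Sigma)\le s<\log\lambda_j(A_N)$ for some
$j$. So such levels form a set of measure at most $T\log(1+\|W\|^2)$, and the
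expectation of this is at most $T\log(1+NT)$. The levels with $u>\hat u$ have
measure $\beta$. The lemma now follows from~\eqref{eq:F}.
\end{proof}

\section{Triangular inputs achieve capacity to within a constant}\label{sec:main}

We first show that no admissible distribution does much better than a mixture of
schedules. We then show that every schedule can be realised by independent
inputs.

\begin{lemma}\label{lem:upper}
For any admissible distribution there are finitely many schedules $\sigma$, with
probabilities $p_\sigma$, such that for all $k\in[K]$,
\[
I_{[k]}\le\sum_\sigma p_\sigma f_\sigma([k])+O(1).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:assign} to $X$. This gives a random schedule, with owner map
$\kappa$ and levels $t_j$. We regard $J$ as part of $\kappa$, so that $\kappa$
takes at most $(K+1)^T$ values. For each value of positive probability, put
$\bar t_j=\Ex[t_j\mid\kappa]$. Once $\kappa$ is fixed, the conditions on the
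levels in Definition~\ref{def:schedule} are preserved by averaging. So $\kappa$
and the $\bar t_j$ form a schedule $\sigma$, to which we give the probability
$p_\sigma$ of this value of $\kappa$. These schedules do not depend on $k$.

Fix $k$. Let $\cT$ consist of the first $N$ streams with owners in $[k]$, or of
all such streams if there are fewer than $N$. The set $\cT$ is determined by
$\kappa$. Define
\[
U=\bigl(\kappa,(\lceil t_j\rceil)_{j\in\cT}\bigr),\qquad
V=(U,X_{k+1},\dots,X_K),\qquad
\hat u(s)=|\{j\in\cT:\lceil t_j\rceil>s\}|.
\]
Since $U$ is a discrete function of $X$,
\begin{equation}\label{eq:genie}
I_{[k]}\le H(U)+I(X;Y\mid V).
\end{equation}
By Lemma~\ref{lem:entropy}(i), applied given $\kappa$,
\begin{equation}\label{eq:HU}
H(U)\le\sum_\sigma p_\sigma\sum_{j\in\cT}
\log\bigl(1+\min\{\bar t_j,L_{\kappa(j)}-\bar t_j\}\bigr)+O(1).
\end{equation}

We apply Lemma~\ref{lem:cut} with $S=[k]$, so that $A_0=B_k$. The levels are in
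non-increasing order, so $\hat u\ge\min\{N,m_{[k]}\}$. At any $s$ with
$r(s)=m(s)$, Lemma~\ref{lem:assign} gives $r-r_0\le m_{[k]}$, and hence
$u\le\hat u$. As $r(s)\ge r(s+\xi)=m(s)$ for all $s$, it follows that
\[
\beta\le\int\bigl(r(s)-r(s+\xi)\bigr)\,ds=\int_0^\xi r(s)\,ds\le T\xi.
\]
By Jensen's inequality and admissibility, $\Ex\xi\le\log(1+KT)$. So
$\Ex\beta=O(1)$. Using $r\ge m$ and~\eqref{eq:value}, we find that
\[
\int\hat u\,(T-r)\,ds\le\sum_{j\in\cT}\int_0^{t_j+1}(T-m(s))\,ds
\le\sum_{j\in\cT}\sum_{c=j+1}^T(t_j-t_c)+NT.
\]
Given $\kappa$, the right hand side is an affine function of the levels. So
Lemma~\ref{lem:cut} shows that
\begin{equation}\label{eq:IV}
I(X;Y\mid V)\le\sum_\sigma p_\sigma\sum_{j\in\cT}\sum_{c=j+1}^T
(\bar t_j-\bar t_c)+O(1).
\end{equation}
Substitute~\eqref{eq:HU} and~\eqref{eq:IV} into~\eqref{eq:genie}. For each
$\sigma$ we obtain the total value of the streams in $\cT$, which is at most
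$f_\sigma([k])$.
\end{proof}

\begin{definition}\label{def:triangular}
The \emph{triangular input} for a schedule $\sigma$ is defined as follows. Each
stream is given its own antenna of its owner, and all other antennas are silent.
Stream $j$ draws $\tau_j$ uniformly from the interval
\[
[\,t_j-w_j-1-\log T,\;\;t_j+w_j-\log T\,]
\]
and sends the row
\[
x_j=e^{\tau_j/2}\,(0,\dots,0,\zeta_j,g_{j,j+1},\dots,g_{j,T}),
\]
where $\zeta_j$ is in position $j$. Here $\zeta_j$ is uniform on the unit circle,
the $g_{j,c}$ are standard complex Gaussians, and all these variables are
independent.
\end{definition}

So stream $j$ is silent before slot $j$, sends a pilot of random strength in slot
$j$, and sends data afterwards. We have $e^{\tau_j}\le P_{\kappa(j)}/T$, and
there are at most $T$ streams. Hence the inputs are admissible, and they are
clearly independent. We also have
\begin{equation}\label{eq:tau}
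\Ex\tau_j=t_j+O(1)\quad\text{and}\quad e^{-\tau_j}\le eT.
\end{equation}

\begin{lemma}\label{lem:lower}
For the triangular input, $I_S\ge f_\sigma(S)-O(1)$ for all $S\subseteq[K]$.
\end{lemma}

\begin{proof}
We discard the silent antennas, and regard $X$ as the $J\times T$ matrix with
rows $x_1,\dots,x_J$. Then $X=DG$, where $D$ is diagonal with entries
$e^{\tau_j/2}$ and the distribution of $G$ depends only on $J$ and $T$.
By~\eqref{eq:tau},
\[
\det(I+X^*X)=\det(D^2)\det(D^{-2}+GG^*)\le\det(D^2)\det(eT\,I+GG^*).
\]
So~\eqref{eq:hYX} gives
\begin{equation}\label{eq:cond}
h(Y\mid X)\le N\sum_{c=1}^Tt_c+O(1).
\end{equation}

Choose streams $j_1<\dots<j_v$ with owners in $S$, where $v\le N$, whose total
value is $f_\sigma(S)$. For $v<n\le N$ set $j_n=T+1$. Call the entry $y_{n,c}$ of
$Y$ \emph{late} if $c\ge j_n$, and \emph{early} otherwise. The late entries of
column $c$ are its first $v_c$ entries, where $v_c=|\{n:j_n\le c\}|$. We expand
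$h(Y\mid X_{S^c})$ by the chain rule, taking the columns in order and reading
each from the top. We bound the late and the early entries separately, by adding
different conditioning in the two cases.

For the late entries of column $c$, we condition on all the fading, on $Z$, on
the first $c-1$ columns of $X$, and on all streams other than
$j_1,\dots,j_{v_c}$. This determines $X_{S^c}$ and the first $c-1$ columns of
$Y$. The late entries are then a known vector plus $H'x'$, where $H'$ is a known
$v_c\times v_c$ standard Gaussian matrix and $x'=(x_{j_n,c})_{n\le v_c}$. The
streams are independent, so these entries contribute at least
\[
\Ex\log|\det H'|^2+\sum_{n\le v_c}h(x_{j_n,c}\mid x_{j_n,1},\dots,x_{j_n,c-1}).
\]
The first term is $O(1)$. In polar coordinates we find that
\[
h(x_{j,j})=h(\tau_j)+\Ex\tau_j+\log\pi,\qquad h(\tau_j)=\log(1+2w_j).
\]
For $c>j$ the earlier entries of $x_j$ determine $\tau_j$, so $x_{j,c}$ has
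conditional entropy $\Ex\tau_j+\log(\pi e)$. Summing over the columns, the late
entries contribute at least
\begin{equation}\label{eq:late}
\sum_{n=1}^v\bigl((T-j_n+1)\,t_{j_n}+\log(1+w_{j_n})\bigr)-O(1).
\end{equation}

For the early entries we condition on $X$, which makes the rows of $Y$
independent. The early entries of row $n$ are its first $p=j_n-1$ entries.
Together they therefore contribute at least
\[
h(y_{n,1},\dots,y_{n,p}\mid X)=p\log(\pi e)+\Ex\log\det(I+Q^*Q),
\]
where $Q$ consists of the first $p$ columns of $X$. By the Cauchy--Binet formula,
$\det(I+Q^*Q)$ is the sum of the squared moduli of all the square minors of $Q$,
including the empty one. The leading minor of order $\min\{p,J\}$ is triangular,
and its squared modulus is $\prod_{c\le\min\{p,J\}}e^{\tau_c}$. So the early
entries contribute at least
\begin{equation}\label{eq:early}
\sum_{n=1}^N\sum_{c<j_n}t_c-O(1).
\end{equation}

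We add~\eqref{eq:late} and~\eqref{eq:early} and subtract~\eqref{eq:cond}. The
terms with $n>v$ cancel, and we are left with
\[
I_S\ge\sum_{n=1}^v\Bigl(\sum_{c=j_n}^T(t_{j_n}-t_c)+\log(1+w_{j_n})\Bigr)-O(1)
=f_\sigma(S)-O(1).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
There is a constant $\gamma=\gamma(K,N,T)$ with the following property. For all
$M_1,\dots,M_K$ and all powers $P_1,\dots,P_K$, the capacity region $\cC$ of the
noncoherent multiple-access channel and the region $\cR$ of
Definition~\ref{def:schedule} are within $\gamma$ of each other.
\end{theorem}

\begin{proof}
Let $R\in\cP(f_\sigma)$. By Lemmas~\ref{lem:lower}, \ref{lem:regions}(i)
and~\ref{lem:mac}(i), we have $(R-\gamma)^+\in\cC$ for a suitable constant
$\gamma$. Since $\cC$ is closed, convex and closed under decreasing coordinates,
the same holds for every $R\in\cR$.

Conversely, let $R\in\cC$, and take the distribution given by
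Lemma~\ref{lem:mac}(ii). Fix an ordering of the users, and relabel them so that
it is $1,\dots,K$. By Lemma~\ref{lem:upper},
\[
T\,R([k])\le\sum_\sigma p_\sigma f_\sigma([k])+O(1)\qquad(k\in[K]).
\]
Let $R^\sigma$ be the greedy point of $\cP(f_\sigma)$ for this ordering. The
point $R'=\sum_\sigma p_\sigma R^\sigma$ lies in $\cR$, and
$R([k])\le R'([k])+O(1)$ for all $k$. So Lemma~\ref{lem:regions}(ii) shows that
$(R-\gamma)^+\in\cR$ for a suitable constant $\gamma$.
\end{proof}

\section{Degrees of freedom and sum capacity}\label{sec:dof}

We now simplify the region $\cR$. If we allow an error of doubly logarithmic size
in the powers, then every antenna may be either silent or at its highest level.

Let $a=(a_1,\dots,a_K)$ be a vector of integers with $0\le a_k\le M_k$ and
$\sum_ka_k\le T$. Let $a_S(s)$ be the sum of those $a_k$ for which $k\in S$ and
$L_k>s$, and define
\[
g_a(S)=\int\min\{N,a_S(s)\}\,\bigl(T-a_{[K]}(s)\bigr)\,ds.
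\]
Let $\cG(L_1,\dots,L_K)$ be the convex hull of the finitely many polytopes
$\cP(g_a)$.

\begin{corollary}\label{cor:gdof}
Let $L=\max_kL_k$. The regions $\cC$ and $\cG(L_1,\dots,L_K)$ are within
$\log(1+L)+O(1)$ of each other. In particular, if $P_k=P^{\alpha_k}$ with
$\alpha_k\ge0$, then the generalised degrees-of-freedom region is
$\cG(\alpha_1,\dots,\alpha_K)$.
\end{corollary}

\begin{proof}
Define the polymatroid $f^0_\sigma$ in the same way as $f_\sigma$, but omitting
the term $\log(1+w_j)$ from~\eqref{eq:rho}. Then
$f_\sigma^0\le f_\sigma\le f_\sigma^0+T\log(1+L)$. By Theorem~\ref{thm:main} and
Lemma~\ref{lem:regions}(i), it suffices to show that the convex hull of the sets
$\cP(f^0_\sigma)$ is $\cG(L_1,\dots,L_K)$.

By~\eqref{eq:value}, the reduced values of the streams are non-increasing in $j$,
and so
\begin{equation}\label{eq:f0}
f^0_\sigma(S)=\int\min\{N,m_S(s)\}\,(T-m(s))\,ds.
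\end{equation}
Thus each $g_a$ has the form $f^0_\sigma$, which proves one inclusion.

For the other inclusion, fix the owners of the streams. The right hand side
of~\eqref{eq:f0} makes sense for any levels $t_j\in[0,L_{\kappa(j)}]$, in any
order. We claim that it is convex in each $t_j$. Let $x$ be the number of other
streams with level above $t_j$, and let $x_S$ be the number of these with owners
in $S$. Away from the other levels, the derivative with respect to $t_j$ is
\[
\chi\,(T-x-1)-\min\{N,x_S\},
\]
where $\chi=1$ if $\kappa(j)\in S$ and $x_S<N$, and $\chi=0$ otherwise. We have
$x\le T-1$, and both $x$ and $x_S$ are non-increasing in $t_j$. So the derivative
is non-decreasing, as claimed. (This is an instance of the convexity of the
Lov\'asz extension~\cite{Lov}.)

Now replace each $t_j$, independently, by $L_{\kappa(j)}$ with probability
$t_j/L_{\kappa(j)}$ and by $0$ otherwise. The right hand side of~\eqref{eq:f0}
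becomes $g_a(S)$ for a random vector $a$. Jensen's inequality, applied to one
level at a time, gives $f^0_\sigma(S)\le\Ex g_a(S)$ for all $S$. Averaging greedy
points and applying Lemma~\ref{lem:regions}(ii) with $\gamma=0$ shows that
$\cP(f^0_\sigma)\subseteq\cG(L_1,\dots,L_K)$.

The final statement holds because $\cG$ scales linearly with $(L_1,\dots,L_K)$.
\end{proof}

\begin{corollary}\label{cor:dof}
The degrees-of-freedom region consists of the non-negative vectors that are
dominated by a convex combination of the points $d(a)$ in~\eqref{eq:corner},
where $0\le a_k\le M_k$ and $\sum_ka_k\le\min\{N,\lfloor T/2\rfloor\}$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:gdof} the region is $\cG(1,\dots,1)$. Write
$|a|=\sum_ka_k$, so that $g_a(S)=\min\{N,a(S)\}(T-|a|)$. If $|a|\le N$ then
$d(a)\in\cP(g_a)$, so all the listed points lie in the region.

Conversely, each greedy point of $\cP(g_a)$ has the form $(1-|a|/T)\,a'$, where
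$a'$ is an integer vector with $0\le a'\le a$ and $|a'|\le N$. This point is
dominated by $d(a')$. Suppose that $x=|a'|$ exceeds $T/2$, and switch off one of
the $x$ antennas, chosen uniformly at random. The expectation of the resulting
point is $a'(x-1)(T-x+1)/(xT)$. It dominates $d(a')$, because
\[
(x-1)(T-x+1)-x(T-x)=2x-T-1\ge0.
\]
Repeating this step, we see that every greedy point is dominated by a convex
combination of the listed points. Lemma~\ref{lem:regions}(ii) with $\gamma=0$
completes the proof.
\end{proof}

\begin{corollary}\label{cor:sum}
Suppose that all users have power $P\ge1$. Put $M=\sum_kM_k$ and
$m^*=\min\{M,N,\lfloor T/2\rfloor\}$. The sum capacity is
\[
m^*\Bigl(1-\frac{m^*}{T}\Bigr)\log P+\frac{\delta}{T}\log(1+\log P)+O(1),
\]
where $\delta=1$ if $T$ is odd and $\min\{M,N\}>T/2$, and $\delta=0$ otherwise.
\end{corollary}

\begin{proof}
Put $L=\log P$. By Theorem~\ref{thm:main}, the sum capacity is
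$T^{-1}\sup_\sigma f_\sigma([K])+O(1)$. Let $\Delta_j=T-2j+1$ for $j\le N$, and
let $\Delta_j=-N$ for $j>N$. Collecting the coefficients of the levels in
$f^0_\sigma([K])$ gives
\[
f_\sigma([K])\le\sum_{j=1}^J\bigl(\Delta_jt_j+\log(1+\min\{t_j,L-t_j\})\bigr),
\]
with equality when $J\le N$. We have $J\le\min\{M,T\}$, and $\log(1+x)\le x$. So
the $j$th term is at most $\Delta_jL$ if $\Delta_j\ge1$, at most $0$ if
$\Delta_j\le-1$, and at most $\log(1+L/2)$ if $\Delta_j=0$. The first case occurs
for $j\le m^*$, and $\sum_{j\le m^*}\Delta_j=m^*(T-m^*)$. The last case can occur
only if $\delta=1$, and then only for $j=m^*+1$. When $L>0$, the resulting bound
is attained by $m^*$ streams at level $L$, together with one stream at level
$L/2$ if $\delta=1$. When $L=0$ it is attained by the empty schedule.
\end{proof}

The expression in Corollary~\ref{cor:sum} depends on the $M_k$ only through $M$.
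So full cooperation between the users increases the sum capacity by only a
bounded amount.

\section{Rank profile proofs}\label{sec:proofs}

It remains to prove the two lemmas stated in Section~\ref{sec:profiles}.

\subsection{Adding one row}

\begin{proof}[Proof of Lemma~\ref{lem:box}]
Write $\lambda_j=\lambda_j(A)$ and $z_j=ye_j$. Consider the compression of $A'$
to the span of $e_1,\dots,e_i$. It is a diagonal matrix plus a matrix of rank at
most one, and its determinant is
\[
\lambda_1\cdots\lambda_i\Bigl(1+\sum_{j\le i}\frac{|z_j|^2}{\lambda_j}\Bigr)
\ge\lambda_1\cdots\lambda_{i-1}\,|z_i|^2.
\]
By Cauchy's interlacing theorem~\cite[\S4.3]{HJ}, the $j$th eigenvalue of the
compression is at most $\lambda_j(A')$. So this determinant is at most
$\lambda_1(A')\cdots\lambda_i(A')$. Take logarithms and apply~\eqref{eq:layer}.
\end{proof}

\subsection{Assigning levels to users}

\begin{proof}[Proof of Lemma~\ref{lem:assign}]
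Put $t_j=\max\{0,\log\lambda_j(\Sigma)-\xi\}$, and let $J$ be the number of
positive $t_j$. Then $m(s)=r_\Sigma(s+\xi)$ for all $s\ge0$. We must choose the
owners.

Let $n_k(s)$ be the total number of antennas of the users $i\le k$ with $L_i>s$.
We first show that
\begin{equation}\label{eq:hall}
m(s)\le r_{B_k}(s)+n_k(s).
\end{equation}
Write $\Sigma=B_k+E+E'$, where $E$ is the sum of $X_i^*X_i$ over the users
$i\le k$ with $L_i>s$, and $E'$ is the sum over the other users $i\le k$. The
rank of $E$ is at most $n_k(s)$, and
\[
\lambda_1(E')\le\sum_{i:\,L_i\le s}\|X_i\|^2\le e^s(e^\xi-1).
\]
Let $x=r_{B_k}(s)$. If $x+n_k(s)\ge T$ then~\eqref{eq:hall} is trivial.
Otherwise~\eqref{eq:weyl} gives
\[
\lambda_{x+n_k(s)+1}(\Sigma)\le\lambda_{x+1}(B_k)+\lambda_1(E')\le e^{s+\xi},
\]
and~\eqref{eq:hall} follows.

Now treat the streams $j=1,\dots,J$ in turn. Give stream $j$ to the user $i$ of
least index who has $L_i\ge t_j$ and so far owns fewer than $M_i$ streams. If
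there is no such user, leave the stream without an owner.

Fix $k$ and $s$. Call a stream \emph{missed} if its level exceeds $s$ and it is
not given to a user in $[k]$. We claim that at most $r_{B_k}(s)$ streams are
missed. We may suppose that some stream is missed; let $j$ be the last one.
Choose $s'$ with $s\le s'<t_j$ so close to $t_j$ that no $L_i$ lies strictly
between $s'$ and $t_j$. When stream $j$ was treated, every user $i\le k$ with
$L_i\ge t_j$ already owned $M_i$ streams. So at least $n_k(s')$ of the streams
$1,\dots,j$ were given to users in $[k]$. Since $j\le m(s')$, the number of
missed streams is at most
\[
j-n_k(s')\le m(s')-n_k(s')\le r_{B_k}(s')\le r_{B_k}(s),
\]
by~\eqref{eq:hall}. This proves the claim.

Take $k=K$ and $s=0$. Since $B_K=I$ has rank profile zero, every stream receives
an owner, and so we have constructed a schedule. For general $k$ and $s$, the
claim says that $m(s)-m_{[k]}(s)\le r_{B_k}(s)$, as required.
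\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have found the capacity region of the noncoherent multiple-access channel to
within a constant, at all powers. As with finite field matrix channels, the
problem reduces to one about ranks. Each output row is confined to a box by its
effect on a rank profile, and the profile of any input can be shared out among
independent users. What remains is a choice of at most $T$ streams and their
levels, and a triangular input realises any such choice. Three questions are left
open.

\begin{problem}
What is the best gap $\gamma$, and what is the constant term of the capacity
region at high power?
\end{problem}
Our argument uses crude bounds in several places. A good dependence on $N$ and
$T$ would matter for large antenna arrays.

\begin{problem}
Do $T$ single-antenna users suffice to attain the exact sum capacity?
\end{problem}
This was conjectured by Shamai and Marzetta~\cite{SM}, for a fixed total power. A
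schedule never has more than $T$ streams, but Theorem~\ref{thm:main} cannot
decide a question about exact capacity.

\begin{problem}
What happens when the strength of a link depends on the receive antenna as well
as on the user?
\end{problem}
The rows of $Y$ then have different covariance matrices, so a single rank profile
no longer determines $h(Y\mid X)$. Lemma~\ref{lem:box} treats one row at a time,
and may still be of use.

\end{document}
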